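\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{condition}{Condition $(R_\alpha)$}

\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\be}{\mathbf e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\ga}{\alpha}
\newcommand{\gd}{\delta}
\newcommand{\gl}{\lambda}
\newcommand{\go}{\omega}
\newcommand{\gep}{\varepsilon}
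\newcommand{\gin}{g_{\mathrm{in}}}
\newcommand{\gout}{g_{\mathrm{out}}}
\newcommand{\1}[1]{\mathbf 1_{\{#1\}}}

\begin{document}

\title[Limit laws for the 1D walk among biased conductances]{Limit laws for the 1D random walk among biased conductances: \textit{necessary and sufficient conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the random walk on $\bbZ$ among i.i.d.\ conductances tilted by a constant field. With no assumption on the conductances, we determine exactly when the walk has a random scaling limit and when its first-passage times have a limit law. The criterion bears on one explicit random variable $Z$, the depth of a trap. We obtain functional limit theorems for every stable index $\ga\in(0,2]$. This extends a theorem of Berger and Salvi, who treated $\ga<1$ under regularity assumptions on both tails of the conductances. The proofs rest on an approximation that needs no regular variation: if the conductances are log-integrable and $Z$ has infinite variance, the first-passage times are close in Kolmogorov distance to sums of explicit i.i.d.\ variables. We also show that the existence of a scaling limit can depend on the intensity of the field.
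\end{abstract}

\maketitle

\section{Introduction}

The limit theory of transient one-dimensional random walks in an i.i.d.\ environment is classical. After the work of Solomon \cite{So75} on transience and speed, Kesten, Kozlov and Spitzer \cite{KKS75} showed that the first-passage times are attracted to a stable law, whose index can be any number in $(0,2]$. The constants were identified in \cite{ESZ09,ESTZ13}, the quenched laws were described in \cite{DG12,ESTZ13,PS13}, and elliptic Markov environments were treated in \cite{MRZ04}.

Less is known for the walk among i.i.d.\ conductances in an external field, which is slowed down by isolated extreme conductances. Faggionato and Salvi \cite{FS19} studied its speed and, under moment assumptions, its Gaussian fluctuations. In the sub-ballistic regime, Berger and Salvi found the scaling exponent \cite{BS19} and then the scaling limit \cite{BS20}. To our knowledge, the latter is still the most general annealed result in that regime. Related results are \cite{FK18,FLS22,DS25} in dimension $d\ge2$, and \cite{CKS25} on aging in dimension one without a fixed bias.

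In this paper we give necessary and sufficient conditions for the one-dimensional limit theorems, over the whole range of stable indices.

\subsection{Setting}

Let $\go=(c_x)_{x\in\bbZ}$ be i.i.d.\ variables in $(0,\infty)$, with law $\P$. Fix $\gl>0$ and give the edge $(x,x+1)$ the conductance $\e^{\gl x}c_x$. We write
\[
r:=\e^{-\gl},\qquad \rho_x:=r\,c_{x-1}/c_x,\qquad M_x:=\max(c_x,1/c_x).
\]
Under the quenched law $P^\go$, the walk $(X_n)$ starts at $0$. It jumps from $x$ to $x+1$ with probability $1/(1+\rho_x)$, and to $x-1$ otherwise. Unless stated otherwise, convergence in distribution is under the annealed law $\bP:=\P\otimes P^\go$. Let $T_n:=\inf\{k\ge0:X_k=n\}$. The negative half-line has infinite resistance, so $T_n<\infty$ a.s.\ for $n\ge0$. If $\E|\log c_0|<\infty$, the walk is transient to the right, with speed (see \cite{FS19})
\[
\mathbf v=\Big(1+\frac{2r}{1-r}\,\E[c_0]\,\E[1/c_0]\Big)^{-1}.
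\]

The main theorem of \cite{BS20} assumes that both tails
\[
F_\infty(t):=\P(c_0>t),\qquad F_0(t):=\P(1/c_0>t)
\]
are regularly varying, with indices $-\ga_\infty$ and $-\ga_0$, and that $\ga=\min(\ga_0,\ga_\infty)\in(0,1)$. If $\ga_0=\ga_\infty$, the slowly varying factors must moreover be regularly varying functions of $\log t$, of index different from $-1$. The conclusion is that $\P(\rho_0>n)X_{\lfloor un\rfloor}$ converges to a multiple of $\cS_\ga^{-1}(u)$, where $\cS_\ga$ is the subordinator with $\E[\e^{-s\cS_\ga(u)}]=\e^{-us^\ga}$.

\subsection{Main condition and main results}

It turns out that the existence of a limit is not decided by the tail of $\rho_0$, but by that of
\begin{equation}\label{defZ}
Z:=\sum_{k\ge1}r^k\Big(\frac{c_0}{c_k}\1{c_0c_k\ge1}+\frac{c_{-k}}{c_0}\1{c_0c_{-k}<1}\Big).
\end{equation}
This series converges for every law of the conductances.

\begin{condition}
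For $\ga\in[0,2)$: the function $t\mapsto\P(Z>t)$ is regularly varying with index $-\ga$. For $\ga=2$: the function $t\mapsto\E[(Z\wedge t)^2]$ is slowly varying.
\end{condition}

Our first result is the optimal form of the theorem of Berger and Salvi.

\begin{theorem}\label{thm:X}
Let the law of $c_0$ and $\gl>0$ be arbitrary.

\textup{(i)} There is a sequence $f_n\to\infty$ such that $(X_{\lfloor un\rfloor}/f_n)_{u\in[0,1]}$ converges in distribution, for the uniform topology, to a non-deterministic process, if and only if $(R_\ga)$ holds for some $\ga\in(0,1)$. In that case
\[
\big(\P(Z>n)\,X_{\lfloor un\rfloor}\big)_{u\in[0,1]}\ \Longrightarrow\ \frac{\sin(\pi\ga)}{2^\ga\pi\ga}\,\big(\cS_\ga^{-1}(u)\big)_{u\in[0,1]}.
\]

\textup{(ii)} Suppose that $\E|\log c_0|<\infty$. Then $X_n/f_n$ has a non-degenerate limit law for some $f_n>0$ if and only if $(R_\ga)$ holds for some $\ga\in[0,1)$. Under $(R_0)$, the limit law of $\P(Z>n)X_n$ is $\mathrm{Exp}(1)$.
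\end{theorem}

We now turn to all indices $\ga\in(0,2]$. Under $(R_\ga)$, choose $d_n\to\infty$ such that
\[
n\P(Z>d_n)\to1\ \text{ if }\ga<2,\qquad n\E[(Z\wedge d_n)^2]\sim d_n^2\ \text{ if $\ga=2$ and }\E[Z^2]=\infty .
\]
If $\E[Z^2]<\infty$, let $d_n:=\sigma\sqrt n$, with $\sigma>0$ defined in Section~\ref{sec:suff}. Let $m_n$ and the spectrally positive stable L\'evy process $Y_\ga$ be given by
\[
m_n:=\begin{cases}0,&\ga<1,\\ n+2n\E[Z\wedge d_n],&\ga=1,\\ n/\mathbf v,&\ga>1,\end{cases}
\qquad
\log\E[\e^{-sY_\ga(1)}]=\begin{cases}-\frac{\pi\ga}{\sin(\pi\ga)}s^\ga,&\ga\ne1,2,\\ s\log s+s,&\ga=1,\\ s^2,&\ga=2.\end{cases}
\]

\begin{theorem}\label{thm:T}
Let the law of $c_0$ and $\gl>0$ be arbitrary. The variables $T_n$ can be centred and scaled so as to have a non-degenerate limit law if and only if $(R_\ga)$ holds for some $\ga\in(0,2]$. In that case, in $\mathbf D([0,\infty))$ with the $M_1$-topology,
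\begin{equation}\label{convT}
\Big(\frac{T_{\lfloor un\rfloor}-um_n}{2d_n}\Big)_{u\ge0}\ \Longrightarrow\ Y_\ga .
\end{equation}
If $\ga\ge1$, choose integers $k_n$ with $m_{k_n}\sim n$ and set $v_n:=k_n/m_{k_n}$, so that $v_n=\mathbf v$ when $\ga>1$. Then, in the same topology,
\begin{equation}\label{convX}
\Big(\frac{X_{\lfloor un\rfloor}-unv_n}{2v_nd_{k_n}}\Big)_{u\ge0}\ \Longrightarrow\ -Y_\ga .
\end{equation}
\end{theorem}

Both theorems come from the next one, which involves no regular variation and no normalization. Let $(Z^{(k)})$ be copies of $Z$ and $(\be_k)$ be $\mathrm{Exp}(1)$ variables, all independent, and put $S_n:=\sum_{k=1}^nZ^{(k)}\be_k$.

\begin{theorem}\label{thm:iid}
If $\E|\log c_0|<\infty$ and $\E[c_0^2+c_0^{-2}]=\infty$, then
\[
\lim_{n\to\infty}\ \sup_{t\in\mathbb R}\big|\bP(T_n\le t)-\P(n+2S_n\le t)\big|=0 .
\]
\end{theorem}

The second hypothesis is equivalent to $\E[Z^2]=\infty$. It cannot be dropped, since for constant conductances the two variances differ at leading order.

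\subsection{Wells, walls and the tail of $Z$}

Berger and Salvi identified three kinds of traps: a large conductance (a \emph{well}), a small one (a \emph{wall}), and a large one followed closely by a small one (a \emph{well-and-wall}). The variable $Z$ accounts for all three, and the next result makes its tail explicit. Set
\[
V:=\sum_{k\ge1}r^k/c_k,\qquad W:=\sum_{k\ge1}r^kc_{-k},\qquad F(t):=\P(c_0/c_1>t).
\]

\begin{proposition}\label{prop:tail}
\textup{(i)} Let $\ga\in(0,2)$. Suppose that one of $F_\infty,F_0$ is regularly varying with index $-\ga$, and that the other is either regularly varying with the same index or negligible compared to the first. Then $(R_\ga)$ holds and, with $\kappa:=1/(\e^{\gl\ga}-1)$,
\[
\P(Z>t)\sim\kappa F(t)+\Delta_\infty F_\infty(t)+\Delta_0F_0(t).
\]
Here $\Delta_\infty:=\E[V^\ga]-\kappa\E[c_0^{-\ga}]$ if $\E[c_0^{-\ga}]<\infty$, and $\Delta_\infty:=0$ otherwise. Likewise $\Delta_0:=\E[W^\ga]-\kappa\E[c_0^{\ga}]$ if $\E[c_0^{\ga}]<\infty$, and $\Delta_0:=0$ otherwise.

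\textup{(ii)} Condition $(R_2)$ holds if and only if $\E[((c_0/c_1)\wedge t)^2]$ is slowly varying.
\end{proposition}

Thus Theorem~\ref{thm:X} covers every law considered in \cite{BS20}, and no restriction on the slowly varying factors is needed.

\begin{rem}
In the well-and-wall case $\E[c_0^\ga]=\E[c_0^{-\ga}]=\infty$, we find $\P(Z>t)\sim(1-\e^{-\gl\ga})^{-1}\P(\rho_0>t)$. The factor $(1-\e^{-\gl\ga})^{-1}$ comes from summing over the distance between the well and the wall. It is missing from the constant in Theorem~1.2 of the arXiv version of \cite{BS20}, to which all our references are made.
\end{rem}

For $\ga<2$, Condition $(R_\ga)$ cannot be replaced by a condition on the law of $c_0$ alone.

\begin{proposition}\label{prop:ex}
Let $\ga\in(0,2)$. There are two laws for $c_0$, for each of which all the conditions $(R_\beta)$ fail whenever $\gl$ is small enough, and such that:
\begin{itemize}
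\item[(a)] for the first one, $\P(\rho_0>t)\sim C_\gl t^{-\ga}$ with $C_\gl>0$, for every $\gl$;
\item[(b)] for the second one, $(R_\ga)$ holds for some $\gl$, although neither $F_\infty$ nor $F_0$ is regularly varying.
\end{itemize}
\end{proposition}

\subsection{Organization of the paper and outline of the proof}

Section~\ref{sec:prelim} writes the quenched generating function of the first-passage time as the inverse of a partition function of disjoint intervals. Section~\ref{sec:traps} assigns each interval to the more extreme of its two endpoints. The total weight received by the site $x$ is a copy $Z_x$ of $Z$.

Section~\ref{sec:reduc} is the core of the proof. We show there that the disjointness constraint can be ignored, and that the $Z_x$ can be replaced by independent variables. The three kinds of traps never have to be distinguished. Section~\ref{sec:concl} deduces the theorems, and the appendices prove Propositions~\ref{prop:tail} and~\ref{prop:ex}. For Potter's bound and Karamata's theorems we refer to \cite{BGT87}.

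\section{Preliminaries: the walk and its first-passage times}\label{sec:prelim}

Let $X_n^*:=\max_{k\le n}X_k$. The first lemma is a variant of \cite[Prop.~2.2]{BS20}.

\begin{lemma}\label{lem:back}
If $\E[\log M_0]<\infty$, then $X_n/X_n^*\to1$ a.s. If $\E[M_0^\gep]<\infty$ for some $\gep>0$, then $X_n^*-X_n=O(\log n)$ a.s.
\end{lemma}

\begin{proof}
Starting from $x$, the quenched probability of ever hitting $x-\ell$ is
\[
\frac{\sum_{j\ge x}r^j/c_j}{\sum_{j\ge x-\ell}r^j/c_j}\le r^\ell M_{x-\ell}\sum_{j\ge0}r^jM_{x+j}.
\]
In the first case $\log M_y=o(|y|)$ a.s., so this is summable over $x\ge1$ for $\ell=\lceil\gd x\rceil$, whatever $\gd\in(0,1)$. In the second case $M_y=O(|y|^{1/\gep})$ a.s., and it is summable for $\ell=\lceil C\log x\rceil$ with $C$ large. The Borel--Cantelli lemma concludes.
\end{proof}

An \emph{interval} is a set of integers $I=[i,j]$ with $i<j$. Its weight is
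\[
\rho_I:=\rho_{i+1}\cdots\rho_j=r^{j-i}c_i/c_j ,
\]
which is the quenched mean number of steps $i+1\to i$ between $T_j$ and $T_{j+1}$. Let $N_n$ be the number of steps $y+1\to y$ with $y\ge0$ made before $T_n$. Let $N^-$ be the number of steps $y+1\to y$ with $y<0$ ever made, which is finite if $\E[\log M_0]<\infty$. Then
\begin{equation}\label{TN}
0\le T_n-n-2N_n\le2N^- .
\end{equation}
Generating functions of passage times of birth-and-death chains are classically inverses of polynomials \cite{KM59}. We need the following explicit form.

\begin{lemma}\label{lem:D}
For $\theta\in[0,1)$ we have $E^\go[(1-\theta)^{N_n}]=1/D_n(\theta)$, where
\[
D_n(\theta):=\sum_{\mathcal I}\prod_{I\in\mathcal I}\theta\rho_I .
\]
The sum is over all families $\mathcal I$, possibly empty, of pairwise disjoint intervals in $[0,n-1]$.
\end{lemma}

\begin{proof}
Let $\phi_x:=E^\go[(1-\theta)^{N_{x+1}-N_x}]$. Then $\phi_0=1$, and conditioning on the first step gives $(1+\rho_x)\phi_x=1+\rho_x(1-\theta)\phi_{x-1}\phi_x$ for $x\ge1$. By the Markov property, $G_n:=1/E^\go[(1-\theta)^{N_n}]$ equals $(\phi_0\cdots\phi_{n-1})^{-1}$. Hence $G_0=G_1=1$ and
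\[
G_{x+1}-G_x=\rho_x(G_x-G_{x-1})+\theta\rho_xG_{x-1}.
\]
Iterating, $G_{j+1}=G_j+\sum_{0\le i<j}\theta\rho_{[i,j]}G_i$. The $D_j(\theta)$ satisfy the same recursion, as one sees by looking at the interval containing $j$, if there is one.
\end{proof}

The last lemma is the reason why Theorems~\ref{thm:X}(i) and~\ref{thm:T} need no integrability assumption.

\begin{lemma}\label{lem:moment}
If $\liminf_k\bP(T_{2^k}\wedge T_{-2^k}\le2^{\gamma k})>0$ for some $\gamma>0$, then $\E[M_0^\gep]<\infty$ for some $\gep>0$.
\end{lemma}

\begin{proof}
Let $n=2^k$ and $t=n^\gamma$. To reach $n$ by time $t$, the walk must jump to the right during its first $t$ visits to each $x\in[0,n)$. So $P^\go(T_n\le t)\le t/\rho_x$ for these $x$. Likewise $P^\go(T_{-n}\le t)\le t\rho_x$ for $x\in(-n,0]$. The $\rho_x$ with $x$ even are independent, whence
\[
\bP(T_n\wedge T_{-n}\le t)\le2\big(1-F(t^2)\big)^{n/2}+2/(rt).
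\]
Thus $F(2^{2\gamma k})=O(2^{-k})$, and $\E[c_0^\gep]\,\E[c_0^{-\gep}]=\E[(c_0/c_1)^\gep]<\infty$ for $\gep<1/(2\gamma)$.
\end{proof}

\section{Definition of the traps and their properties}\label{sec:traps}

\subsection{Depth of a trap}

\begin{definition}
For $x\ne y$, let
\[
z_{x,y}:=r^{y-x}\frac{c_x}{c_y}\1{c_xc_y\ge1}\ \text{ if }y>x,\qquad
z_{x,y}:=r^{x-y}\frac{c_y}{c_x}\1{c_xc_y<1}\ \text{ if }y<x .
\]
The \emph{depth} of the trap at $x$ is $Z_x:=\sum_{y\ne x}z_{x,y}$. In particular $Z_0=Z$.
\end{definition}

Directly from the definition, for $i<j$ and $x\ne y$,
\begin{equation}\label{zprop}
z_{i,j}+z_{j,i}=\rho_{[i,j]},\qquad z_{i,j}z_{j,i}=0,\qquad z_{x,y}\le r^{|x-y|}M_x\,(M_x\wedge M_y).
\end{equation}
By translation invariance, for $k\ge1$ and $t>0$,
\begin{equation}\label{ztail}
\P(z_{0,k}>t)+\P(z_{0,-k}>t)=F(r^{-k}t),\qquad\text{so that}\quad F(t/r)\le2\P(Z>t).
\end{equation}
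It follows that $Z\le CM_0^2$, that $1+2\E[Z]=1/\mathbf v$, and that for each $p>0$, $\E[Z^p]<\infty$ if and only if $\E[M_0^p]<\infty$.

\emph{Until the end of Section~\ref{sec:kolm} we assume that $\E[\log M_0]<\infty$ and $\E[Z^2]=\infty$.} Set
\[
a=a(\theta):=\E[\theta Z\wedge1],\qquad w=w(\theta):=\E[(\theta Z\wedge1)^2].
\]
We have $w\le a\le\sqrt w$ and, as $\theta\to0$,
\begin{equation}\label{aw}
\theta=o(\sqrt w),\qquad a=o(\sqrt w),\qquad a\log(1/\theta)\to0 .
\end{equation}
The first relation holds because $\E[Z^2]=\infty$. The second follows from $a\le\theta R+\sqrt{w\P(Z>R)}$, valid for all $R>0$. The third follows from $a\le\sqrt\theta+\P(Z>\theta^{-1/2})$ and $\E[\log(1+Z)]<\infty$.

\subsection{Interactions between traps}

With only a logarithmic moment, the most extreme sites have too long a range, so we trim them. Let $\theta\in(0,1/2]$ and $K\ge1$.

\begin{definition}
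A site $x$ is \emph{giant} if $M_x>K/\theta$. Let $\hat z_{x,y}:=0$ if $x$ is giant and $|x-y|\ge2$, and $\hat z_{x,y}:=z_{x,y}$ otherwise. Put $\hat Z_x:=\sum_{y\ne x}\hat z_{x,y}$ and $p_{x,y}:=\theta\hat z_{x,y}\wedge1$.
\end{definition}

Giant sites remain deep traps after trimming. Indeed, if $c_0>K/\theta$ and $M_1\le r\sqrt K$, then $\theta z_{0,1}>\sqrt K$. If $c_0<\theta/K$ and $M_{-1}\le r\sqrt K$, then $\theta z_{0,-1}>\sqrt K$. Hence, as soon as $\P(M_0>r\sqrt K)\le1/2$,
\begin{equation}\label{giant}
\P(0\text{ is giant})\le2w,\qquad\P(0\text{ is giant},\ \theta\hat Z_0\le\sqrt K)\le2w\,\P(M_0>r\sqrt K).
\end{equation}

Write $p_{x,y}=p_{y-x}(c_x,c_y)$. With $c,c'$ independent copies of $c_0$, and $k$ ranging over $\bbZ\setminus\{0\}$, abbreviate $p_k:=p_k(c,c')$ and define
\[
\gout(c):=\sum_k\E[p_k\mid c],\quad\gin(c'):=\sum_k\E[p_k\mid c'],\quad A:=\sum_k\E[p_k],\quad B:=\sum_k|k|\,\E[p_k].
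\]
All interactions between traps will be bounded by
\[
\mathcal E:=AB+\|\gin\|_2^2+\|\gin\|_2\|\gout\|_2 .
\]

\begin{lemma}\label{lem:key}
For fixed $K$, we have $\mathcal E=o(w)$ and $B\to0$ as $\theta\to0$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $K$.

\emph{Outgoing weights.} For $j=1,2$, let $\mu_j:=\sum_y\E[p_{0,y}^j\mid c_0]$. If $0$ is giant then $\mu_j\le2$. Otherwise $p_{0,y}\le(Kr^{|y|}M_y)\wedge1$ by \eqref{zprop}, so $\mu_j\le C\,\E[1+\log(KM_0)]$. Thus $\mu_j$ is bounded by a constant. Given $c_0$, the $p_{0,y}$ are independent, and therefore
\[
\E[(\theta Z\wedge1)^j\mid c_0]\ \ge\ \E\Big[1-\prod_y(1-p_{0,y}^j)\Bigm|c_0\Big]\ \ge\ 1-\e^{-\mu_j}\ \ge\ \mu_j/C .
\]
This gives
\begin{equation}\label{out}
A\le Ca,\qquad\|\gout\|_2^2\le Cw,\qquad\sum_k\E[p_k^2]\le Cw .
\end{equation}

\emph{Incoming weights.} Fix $c,c'$ and let $M:=\max(c,1/c)$. The non-zero $p_k$ all have indices of the same sign. Either there is at most one, with $|k|=1$, or they form a sequence $(r^{|k|}b\wedge1)_{|k|\ge1}$ with $b\le M^2$. Let $J$ be the number of $k$ with $p_k=1$. Then $J\le C\log M$. Thanks to the trimming, also $J\le C\log(1/\theta)$.

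If $J\ge1$, then $\sum p_k\le CJ$, $\sum|k|p_k\le CJ^2$ and $\sum p_k^2\ge J$. If $J=0$, each of these sums is comparable to its largest term. In both cases,
\begin{equation}\label{geom}
\Big(\sum_kp_k\Big)^2\le C(1+\log M)\sum_kp_k^2,\qquad\sum_k|k|p_k\le C\sum_kp_k+C\log(1/\theta)\sum_kp_k^2 .
\end{equation}
On $\{M\le R\}$ we have $\sum p_k\le C\theta R^2$. On $\{M>R\}$ we use the first bound in \eqref{geom} and the Cauchy--Schwarz inequality given $c'$. With \eqref{out}, this yields
\[
\|\gin\|_2\le C\theta R^2+C\,\E\big[(1+\log M)\1{M>R}\big]^{1/2}\sqrt w .
\]
As $R$ is arbitrary and $\theta=o(\sqrt w)$, we get $A\le\|\gin\|_2=o(\sqrt w)$.

Finally, \eqref{geom} and \eqref{out} give $B\le CA+Cw\log(1/\theta)$. By \eqref{aw}, this tends to $0$, and $AB\le CA^2+Cwa\log(1/\theta)=o(w)$.
\end{proof}

\section{Reduction to independent traps}\label{sec:reduc}

Let $\theta_n>0$ be any sequence such that $nw(\theta_n)$ is bounded. In particular $\theta_n\to0$. Set
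\[
\cT_n:=\theta_n\frac{T_n-n}{2}-na(\theta_n),\qquad\widetilde\cT_n:=\theta_nS_n-na(\theta_n).
\]
Let $Q_n$ be the law of $\cT_n$ under $P^\go$, and $\widetilde Q_n$ the law of $\widetilde\cT_n$ given $(Z^{(k)})_{k\ge1}$. Since mass may escape to $+\infty$, we view them as random probability measures on $(-\infty,+\infty]$.

\begin{proposition}\label{prop:main}
Every subsequence has a further subsequence along which $Q_n$ and $\widetilde Q_n$ converge in distribution to the same limit.
\end{proposition}

We write $\theta=\theta_n$ and $\Lambda:=[0,n-1]$. By Lemma~\ref{lem:key}, we may let $K=K_n$ tend to infinity so slowly that
\[
\gep_n:=n\mathcal E+B\longrightarrow0 .
\]
Constants below do not depend on $n$ or $K$. The proof has three steps: we remove the disjointness constraint, we decouple the depths, and we undo the trimming.

\subsection{Step 1}

Fix $s>0$ and let $\theta':=1-\e^{-s\theta}$. Let $\hat D_n$ be defined as $D_n(\theta')$, with $\rho_{[i,j]}$ replaced by $\hat z_{i,j}+\hat z_{j,i}$. Then $\hat D_n\le D_n(\theta')$, with equality if $\Lambda$ contains no giant site. We claim that
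\begin{equation}\label{step1}
\hat D_n\Big/\prod_{x\in\Lambda}(1+s\theta\hat Z_x)\longrightarrow1\quad\text{in probability.}
\end{equation}
Replacing $s\theta$ by $\theta'$ changes the logarithm of the product by at most $C\theta\sum_{x\in\Lambda}(\theta Z_x\wedge1)$. The mean of this quantity is $Cn\theta a$, which vanishes by \eqref{aw}. So we may make this replacement.

Given $\go$, let each $x\in\Lambda$ independently choose at most one partner, the site $y$ being chosen with probability $\theta'\hat z_{x,y}/(1+\theta'\hat Z_x)\le Cp_{x,y}$. Expanding the product shows that $\hat D_n/\prod_{x\in\Lambda}(1+\theta'\hat Z_x)$ is the probability that the intervals spanned by the chosen pairs lie in $\Lambda$ and are pairwise disjoint. The complementary probability is at most
\[
C\sum_{x\in\Lambda,\,y\notin\Lambda}p_{x,y}+C\sum p_{x,y}\,p_{x',y'},
\]
where the second sum is over $x\ne x'$ in $\Lambda$ and over $y,y'$ such that the two intervals meet. The first sum has mean at most $B$. We split the second one into four parts.
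\begin{itemize}
\item The four sites are distinct. The two factors are then independent. Given $x$, $k=y-x$ and $k'=y'-x'$, there are at most $|k|+|k'|+1$ values of $x'$. The mean is at most $3nAB$.
\item $y=y'$. Conditioning on $c_y$ bounds the mean by $n\|\gin\|_2^2$.
\item $y=x'$ and $y'\ne x$, or the reverse. Conditioning on the shared conductance bounds the mean by $2n\|\gin\|_2\|\gout\|_2$.
\item $y=x'$ and $y'=x$. The product vanishes by \eqref{zprop}.
\end{itemize}
The total mean is $O(\gep_n)$, which proves \eqref{step1}.

\subsection{Step 2}

Let $(c_{x,y})_{x\ne y}$ be new independent copies of $c_0$. Define $Z'_x$ and $\hat Z'_x$ as $Z_x$ and $\hat Z_x$, keeping $c_x$ but replacing each $c_y$, $y\ne x$, by $c_{x,y}$. The triples $(c_x,Z'_x,\hat Z'_x)$ are i.i.d.\ copies of $(c_0,Z_0,\hat Z_0)$. We claim that if $h:[0,\infty)\to\mathbb C$ satisfies $|h|\le1$ and $|h(t)-h(t')|\le C(\theta|t-t'|\wedge1)$, then
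\begin{equation}\label{step2}
\Big|\E\prod_{x\in\Lambda}h(\hat Z_x)-\E\prod_{x\in\Lambda}h(\hat Z'_x)\Big|\le C'\gep_n .
\end{equation}

We use Lindeberg's replacement method. The replacements of all $c_y$ with $y\notin\Lambda$ cost at most $CB$ in total. Then, for $j=0,\dots,n-1$ in turn, we replace $c_j$ by $c_{x,j}$ in each factor $x\ne j$.

Fix $j$ and condition on all variables except $c_j$ and $(c_{x,j})_x$. The factor $x$ is then a function $h_x$ of a single conductance, and the replacement changes $\E\prod_xh_x(c)$ into $\prod_x\E h_x(c)$. We telescope, and use the identity $\E[fg]-\E f\,\E g=\frac12\E[(f(c)-f(c'))(g(c)-g(c'))]$, with $c,c'$ fresh independent copies of $c_0$. Since $|h_x|\le1$, the change is at most
\[
\sum_{x<x'}\E\big[|h_x(c)-h_x(c')|\,|h_{x'}(c)-h_{x'}(c')|\big].
\]
Now $|h_x(c)-h_x(c')|\le C(q_x(c)+q_x(c'))$, where
\[
q_x(c):=p_{j-x}(c_x,c)\ \text{ for }x\ne j,\qquad q_j(c):=\sum_{y\ne j}p_{y-j}(c,\bar c_y),
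\]
and $\bar c_y$ is $c_{j,y}$ or $c_y$, according to whether it has already been replaced. After removing the conditioning, the cost of this replacement is at most
\[
C\sum_{c''\in\{c,c'\}}\ \sum_{x\ne j}\ \sum_{x'\ne x}\E[q_x(c)\,q_{x'}(c'')].
\]
Conditioning on $c,c'$ shows that the terms with $x'\ne j$ contribute at most $C\|\gin\|_2^2$. The terms with $x'=j$ are sums of products $p_{j-x}(c_x,c)\,p_{y-j}(c'',\bar c_y)$.
\begin{itemize}
\item If $\bar c_y$ is not the variable $c_x$, we condition on $c,c'$. These products contribute at most $C\|\gin\|_2\|\gout\|_2$.
\item If it is, then $y=x$. The product vanishes when $c''=c$, by \eqref{zprop}. When $c''=c'$, conditioning on $c_x$ bounds the sum over $x$ by $\E[\gout(c_0)\gin(c_0)]$.
\end{itemize}
Each $j$ therefore costs $O(\mathcal E)$, which proves \eqref{step2}.

\subsection{Step 3}

We take the $Z'_x$, $x\in\Lambda$, as the copies of $Z$ that define $S_n$. For $s>0$, let
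\[
L_n(s):=\frac{\e^{sna}}{D_n(\theta')},\qquad\widetilde L_n(s):=\e^{sna}\prod_{x\in\Lambda}\frac1{1+s\theta Z'_x}.
\]
By Lemma~\ref{lem:D}, $L_n$ is the quenched Laplace transform of $\theta N_n-na$. Also, $\widetilde L_n$ is the Laplace transform of $\widetilde Q_n$. For $H\ge1$, set
\[
L_n^H(s):=\e^{sna}\prod_{x\in\Lambda}\frac1{1+s(\theta\hat Z_x\wedge H)},
\]
and define $\widetilde L_n^H(s)$ in the same way with $\hat Z'_x$.

We have $|\log(1+s(z\wedge H))-s(z\wedge1)|\le C_{s,H}(z\wedge1)^2$ for $z\ge0$. By \eqref{giant}, $0\le a-\E[\theta\hat Z_0\wedge1]\le2w$. So $\log\widetilde L_n^H(s)$, a sum of i.i.d.\ terms, has mean and variance $O(nw)$ and is tight. Apply \eqref{step2} to $h(t)=\prod_{l=1}^d(1+s_l(\theta t\wedge H))^{\ii\gamma_l}$, with $s_l>0$ and $\gamma_l\in\mathbb R$. L\'evy's continuity theorem shows that $\log L^H_n(s)$ is tight too, and that
\begin{equation}\label{merge}
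\E\,\Phi\big(L_n^H(s_1),\dots,L_n^H(s_d)\big)-\E\,\Phi\big(\widetilde L_n^H(s_1),\dots,\widetilde L_n^H(s_d)\big)\longrightarrow0
\end{equation}
for every bounded Lipschitz function $\Phi$.

Let $\Omega_n^H:=\{\max_{x\in\Lambda}\theta\hat Z_x\le H\}$. By \eqref{giant}, the probability that $\Omega_n^H$ occurs and $\Lambda$ contains a giant site tends to $0$. By \eqref{step1}, $L_n(s)\le(1+o_\P(1))L_n^H(s)$, with equality on $\Omega_n^H$ when there is no giant site. Outside $\Omega_n^H$ we have $L_n^H(s)\le\frac{1+s}{1+sH}L_n^1(s)$. Since $L_n^1(s)$ is tight, $L_n(s)$ is tight and
\[
\lim_{H\to\infty}\limsup_{n\to\infty}\P\big(|L_n(s)-L_n^H(s)|>\gd\big)=0\qquad\text{for all }\gd>0 .
\]
The same argument applies to $\widetilde L_n$. Hence \eqref{merge} holds for $L_n$ and $\widetilde L_n$. The sequences $(L_n(s))_{s\in\mathbb Q_{>0}}$ and $(\widetilde L_n(s))_{s\in\mathbb Q_{>0}}$ are thus tight, and along any subsequence they have the same limit laws.

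Suppose that probability measures on $(-\infty,+\infty]$ have Laplace transforms converging to finite limits at all rational $s>0$. Then they are tight, and by uniform integrability they converge weakly to the unique measure with the limiting transform. The continuous mapping theorem therefore gives the proposition with $\theta N_n-na$ in place of $\cT_n$. By \eqref{TN}, these two variables differ by at most $\theta_nN^-$, which tends to $0$ a.s. This proves Proposition~\ref{prop:main}.\qed

\section{Conclusion of the proofs}\label{sec:concl}

\subsection{Proof of Theorem~\ref{thm:iid}}\label{sec:kolm}

We keep the notation of Section~\ref{sec:reduc}. The measure $\Gamma_n(\mathrm dz):=n(z\wedge1)^2\,\P(\theta_nZ\in\mathrm dz)$ has total mass $nw(\theta_n)$.

\begin{lemma}\label{lem:limit}
Suppose that $\Gamma_n\to\Gamma$ weakly on $[0,\infty]$ along a subsequence. Along it, $\cT_n$ and $\widetilde\cT_n$ converge in distribution to the variable $Y\in(-\infty,+\infty]$ given by
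\begin{equation}\label{LK}
\log\E[\e^{-sY}]=\int_{[0,\infty]}\Big(s(z\wedge1)-\frac{sz}{1+sz}\Big)\frac{\Gamma(\mathrm dz)}{(z\wedge1)^2},\qquad s>0 .
\end{equation}
Moreover $\P(Y=y)\le\e^{-\Gamma([0,\infty])}$ for all $y\in\mathbb R$, and $\P(Y=1)=0$.
\end{lemma}

\begin{proof}
The integrand extends continuously to $[0,\infty]$, with values $s^2$ at $0$ and $s-1$ at $\infty$. We have
\[
\log\E[\e^{-s\widetilde\cT_n}]=sna+n\log\Big(1-\E\Big[\frac{s\theta_nZ}{1+s\theta_nZ}\Big]\Big).
\]
This is the integral in \eqref{LK} against $\Gamma_n$, up to an error $O(na^2)$, which vanishes by \eqref{aw}. So $\widetilde\cT_n\Rightarrow Y$. Taking expectations in Proposition~\ref{prop:main} gives $\cT_n\Rightarrow Y$.

Let $\nu:=(z\wedge1)^{-2}\Gamma$ on $(0,\infty]$, and let $(\varpi_p)$ be a Poisson process of intensity $\nu$. By \eqref{LK}, $Y$ is the sum of the $\varpi_p\be_p$, compensated by $\int(z\wedge1)\dd\nu$, plus an independent centred Gaussian variable of variance $2\Gamma(\{0\})$. If $\Gamma(\{0\})>0$, there is no finite atom. Suppose that $\Gamma(\{0\})=0$. Because of the exponential factors, $Y$ has no finite atom on the event that the Poisson process is non-empty. The complementary event has probability $\e^{-\nu((0,\infty])}\le\e^{-\Gamma([0,\infty])}$, and $Y\le0$ on it.
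\end{proof}

Let $(t_n)$ be any real sequence. We must show that
\[
\gd_n:=\big|\bP\big((T_n-n)/2\le t_n\big)-\P(S_n\le t_n)\big|\longrightarrow0 .
\]
Fix $R>0$. For large $n$, let $\theta_n$ be the smallest $\theta>0$ such that
\[
nw(\theta)=R\qquad\text{or}\qquad\theta t_n-na(\theta)=1 .
\]
Then $nw(\theta_n)\le R$ and $y_n:=\theta_nt_n-na(\theta_n)\le1$. Also $\gd_n=|\bP(\cT_n\le y_n)-\P(\widetilde\cT_n\le y_n)|$.

From any subsequence, extract one along which $\Gamma_n\to\Gamma$, $y_n\to y\in[-\infty,1]$, and $\theta_n$ always solves the same one of the two equations. By Lemma~\ref{lem:limit}, $\limsup\gd_n\le\P(Y=y)$ along it. Either $y=1$ or $\Gamma([0,\infty])=R$, so $\P(Y=y)\le\e^{-R}$. As $R$ is arbitrary, $\gd_n\to0$.\qed

\subsection{Proof of Theorem~\ref{thm:T}: convergence}\label{sec:suff}

Assume $(R_\ga)$ with $\ga\in(0,2]$. Then $Z$, and hence $M_0$, has finite moments of all orders less than $\ga$. We shall use the following fact. For a non-zero variable $\xi\ge0$ and $U(t):=\E[(\xi\wedge t)^2]$,
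\begin{equation}\label{sv}
U\text{ is slowly varying}\iff t^2\P(\xi>t)=o(U(t)).
\end{equation}
It follows from $U'(t)=2t\P(\xi>t)$ and $U(t)-U(t/2)\ge\frac34t^2\P(\xi>t)$.

\smallskip
\emph{Infinite variance: one marginal.} Take $\theta_n=1/d_n$. If $\ga<2$, Karamata's theorem gives $\Gamma_n\to(z\wedge1)^2\nu(\mathrm dz)$ with $\nu(\mathrm dz)=\ga z^{-\ga-1}\dd z$. If $\ga=2$, then $\Gamma_n\to\gd_0$ by \eqref{sv}, and $\nu=0$. So Lemma~\ref{lem:limit} applies.

If $\ga=1$, then $\cT_n=(T_n-m_n)/(2d_n)$, and the integral \eqref{LK} equals $s\log s+s$. In the other cases we adjust the centring with Karamata's theorem. If $\ga<1$, then $n/d_n\to0$ and $na\to\int(z\wedge1)\dd\nu$. If $\ga>1$, then $n(\theta_n\E[Z]-a)\to\int(z-1)_+\dd\nu$. Finally,
\[
\int_0^\infty\Big(sz\1{\ga>1}-\frac{sz}{1+sz}\Big)\ga z^{-\ga-1}\dd z=-\frac{\pi\ga}{\sin(\pi\ga)}s^\ga\qquad(\ga\ne1,2).
\]
In all cases, $(T_n-m_n)/(2d_n)\Rightarrow Y_\ga(1)$.

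\smallskip
\emph{Infinite variance: the process.} The sequence $d_n$ is regularly varying with index $1/\ga$, and $\sqrt n=o(d_n)$. Let $\ell:=\lfloor\sqrt n\rfloor$. Then $\ell m_n/n=o(d_n)$, and $T_\ell/d_n\to0$ in probability. As in \eqref{TN}, write
\[
T_{(j+1)\ell}-T_{j\ell}=\ell+2N^{(j)}+2R_j ,
\]
where $N^{(j)}$ counts the left steps into $[j\ell,\infty)$ in this time interval and $R_j$ counts the other left steps. By the Markov property and Lemma~\ref{lem:D}, the $N^{(j)}$ are i.i.d.\ under $\bP$.

Each $R_j$ is stochastically dominated by $N^-$, and $E^\go[N^-]=\sum_{i<0\le y}\rho_{[i,y]}$. Let $\beta:=1$ if $\ga>1$ and $\beta:=3\ga/4$ otherwise. Jensen's inequality and subadditivity give $\bE[(N^-)^\beta]<\infty$. Hence, for every $C$, $\sum_{j\le C\sqrt n}R_j=O_{\bP}(n^{1/(2\beta)})=o_{\bP}(d_n)$.

Consider the random walk with i.i.d.\ steps $(\ell+2N^{(j)}-\ell m_n/n)/(2d_n)$. By the above, its position at time $\lfloor n/\ell\rfloor$ converges in distribution to $Y_\ga(1)$. For random walks, such a convergence implies $J_1$-convergence of the rescaled path to the L\'evy process \cite[Thm.~16.14]{Ka02}. This gives \eqref{convT} with $un$ rounded down to a multiple of $\ell$. Within a block, $T_k$ is monotone and the centring varies by $o(d_n)$. So the rounding has a vanishing effect in the $M_1$-topology, and \eqref{convT} follows.

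\smallskip
\emph{Finite variance.} Here the argument is standard, cf.\ \cite{Go07,FS19}. We check that second moments suffice. Let $\eta_x:=(T_{x+1}-T_x-1)/2$. These variables are independent under $P^\go$, and $E^\go[\eta_x]=\sum_{k\ge1}r^kc_{x-k}/c_x$ is in $L^2(\P)$, with mean $\E[Z]$. Differentiating twice at $\theta=0$ in Lemma~\ref{lem:D},
\[
\mathrm{Var}^\go(N_n)=\sum_I\rho_I+\sum_{I\cap I'\ne\emptyset}\rho_I\rho_{I'},
\]
with $I,I'\subset[0,n-1]$. By the Cauchy--Schwarz inequality this has mean $O(n)$, so $\sum_{x<n}\bE[(N_{x+1}-N_x)^2]=O(n)$. By translation invariance the summands increase to $\bE[\eta_0^2]$, which is therefore finite.

The ergodic theorem now gives Lindeberg's condition. So, for a.e.\ $\go$, the partial sums of $\eta_x-E^\go[\eta_x]$ satisfy an invariance principle, with variance $\sigma_1^2:=\E[\mathrm{Var}^\go(\eta_0)]>0$.

The centred partial sums of $E^\go[\eta_x]$ also satisfy an invariance principle, with some variance $\sigma_2^2\ge0$. Indeed, truncating the series in $k$ gives a finitely dependent stationary sequence. To control the remainder, fix $k$ and split $(c_{x-k}/c_x)_x$ into two i.i.d.\ families according to the parity of $\lfloor x/k\rfloor$. By Doob's inequality, the maximum of the centred partial sums up to $n$ has $L^2$-norm at most $C\sqrt n$, uniformly in $k$.

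The two Brownian limits are independent, since the first convergence is quenched. This proves \eqref{convT} with $\sigma^2:=(\sigma_1^2+\sigma_2^2)/2$.

\smallskip
\emph{Proof of \eqref{convX}.} Let $x_k(u):=T_{\lfloor uk\rfloor}/m_k$ and $b_k:=m_k/(2d_k)$. Then $b_k\to\infty$ (by Karamata's theorem if $\ga=1$), and $b_k(x_k-\mathrm{id})\Rightarrow Y_\ga$. Since $Y_\ga(0)=0$, the theorem on inverses with linear centring \cite[Thm.~13.7.1]{Wh02} gives $b_k(x_k^{-1}-\mathrm{id})\Rightarrow-Y_\ga$ in the $M_1$-topology. Here $x_k^{-1}(u)=(X^*_{\lfloor um_k\rfloor}+1)/k$. It remains to take $k=k_n$, to rescale time by the factor $n/m_{k_n}\to1$, and to replace $X^*$ by $X$ using Lemma~\ref{lem:back}.\qed

\begin{rem}
Under $(R_\ga)$ with $\ga\in(0,2)$ and with $\theta_n=1/d_n$, the i.i.d.\ sums $-\log\widetilde L_n(s)$ converge, jointly in $s$, to the compensated sums of $\log(1+s\varpi_p)$. Proposition~\ref{prop:main} then shows that the quenched law $Q_n$ converges in distribution to the law of the compensated sum $\sum_p\varpi_p\be_p$ given $(\varpi_p)$. For $\ga<1$, such a weak quenched limit was predicted in \cite[Rem.~7.3]{BS20}. Weak quenched limits for this model are also the subject of a talk by Scali \cite{Sc22}.
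\end{rem}

\subsection{Proof of Theorem~\ref{thm:T}: necessity}

\begin{lemma}\label{lem:taub}
Let $\ga\in[0,2]$, and let $\be\sim\mathrm{Exp}(1)$ be independent of $Z$. Then $(R_\ga)$ holds for $Z$ if and only if it holds for $Z\be$. If it holds and $\ga<2$, then $\P(Z\be>t)\sim\E[\be^\ga]\,\P(Z>t)$.
\end{lemma}

\begin{proof}
The function $\P(Z\be>t)=\E[\e^{-t/Z}\1{Z>0}]$ is a Laplace transform. So the case $\ga<2$ is Karamata's Tauberian theorem at the origin.

Let $\ga=2$ and $U(t):=\E[(Z\wedge t)^2]$. Then $\E[(Z\be\wedge t)^2]=\E[\be^2U(t/\be)]$, and $\be^2U(t/\be)\le(1+\be^2)U(t)$. If $U$ is slowly varying, this expectation is equivalent to $2U(t)$ by dominated convergence. Conversely, it is always at most $3U(t)$, and $\P(Z>t)\le\e\,\P(Z\be>t)$. So the criterion \eqref{sv} passes from $Z\be$ to $Z$.
\end{proof}

Suppose that $(T_n-m_n')/d_n'$ has a non-degenerate limit law, for some $m'_n\in\mathbb R$ and $d'_n>0$. As $T_{2n}-T_n$ has the law of $T_n$, the sequence $(T_{2n}-2m'_n)/d'_n$ is tight. Comparing it with $(T_{2n}-m'_{2n})/d'_{2n}$, we get $d'_{2n}=O(d'_n)$ and $m'_{2n}-2m'_n=O(d'_n)$. So $d'_n$ and $m'_n$ grow at most polynomially along $n=2^k$, and Lemma~\ref{lem:moment} gives $\E[\log M_0]<\infty$.

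If $\E[Z^2]<\infty$, then $(R_2)$ holds. Otherwise Theorem~\ref{thm:iid} applies, and $(n+2S_n-m'_n)/d'_n$ has a non-degenerate limit law. A non-negative, non-constant variable lies in a domain of attraction exactly when it satisfies $(R_\ga)$ for some $\ga\in(0,2]$, see \cite[XVII.5]{Fe71}. Lemma~\ref{lem:taub} concludes.\qed

\subsection{Proof of Theorem~\ref{thm:X}}

\emph{Sufficiency in \textup{(i)}.} Let $k:=\lfloor1/\P(Z>n)\rfloor$, so that $d_k\sim n$. By \eqref{convT}, $(T_{\lfloor yk\rfloor}/n)_{y\ge0}$ converges to $2Y_\ga$. This process has the law of $(\cS_\ga(by))_{y\ge0}$ with $b=2^\ga\pi\ga/\sin(\pi\ga)$. Inversion is continuous from the $M_1$-topology to the locally uniform one at strictly increasing functions \cite[Cor.~13.6.4]{Wh02}. Hence $X^*_{\lfloor un\rfloor}/k$ converges to $\cS_\ga^{-1}(u)/b$ as a process, and Lemma~\ref{lem:back} concludes.

\smallskip
\emph{Proof of \textup{(ii)}.} If $\E[Z^2]<\infty$, then $X_n/n\to\mathbf v>0$ and both properties fail. Otherwise, let $\mathcal N(t)$ be the number of renewals up to time $t$ for i.i.d.\ steps distributed as $\tau:=1+2Z\be$. Both $X_n$ and $\mathcal N(n)$ tend to infinity, so only sequences $f_n\to\infty$ matter. We have $\{X_n^*\ge k\}=\{T_k\le n\}$. By Theorem~\ref{thm:iid} and Lemma~\ref{lem:back}, $X_n/f_n$ converges in distribution if and only if $\mathcal N(n)/f_n$ does, with the same limit.

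We now use the Darling--Kac theorem and its converse \cite[Thms.~1 and~2]{DK57}, see also \cite[\S8.11]{BGT87}. We apply them to the time spent in $[0,1)$ by the age process, which is $\mathcal N(t)+O(1)$. The resolvent of that set is equivalent to $(1-\E[\e^{-s\tau}])^{-1}$ as $s\to0$, uniformly over starting points in it, as these theorems require. They state that $\mathcal N(t)$ can be scaled to have a non-degenerate limit law if and only if $1-\E[\e^{-s\tau}]$ is regularly varying at $0$ with an index $\ga\in[0,1)$. In that case $(1-\E[\e^{-\tau/t}])\mathcal N(t)$ has a Mittag-Leffler limit, which is $\mathrm{Exp}(1)$ for $\ga=0$.

By Karamata's Tauberian theorem and Lemma~\ref{lem:taub}, this condition is $(R_\ga)$. For $\ga=0$ they also give $1-\E[\e^{-\tau/t}]\sim\P(Z>t)$.

\smallskip
\emph{Necessity in \textup{(i)}.} The limit $\xi$ is continuous, with $\xi(0)=0$, since the jumps have size $1/f_n$. We follow Lamperti's self-similarity argument. For $u\in(0,1)$, write
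\begin{equation}\label{lamperti}
\frac{X_{\lfloor un\rfloor}}{f_n}=\frac{f_{\lfloor un\rfloor}}{f_n}\cdot\frac{X_{\lfloor un\rfloor}}{f_{\lfloor un\rfloor}} .
\end{equation}
Suppose that $\xi(1)=0$ a.s., and choose $u$ such that $\xi(u)$ is not a.s.\ zero. Then $f_{\lfloor un\rfloor}/f_n\to\infty$, which is incompatible with $f_n\to\infty$. So $\xi(1)$ is not a.s.\ zero.

It now follows from \eqref{lamperti} that $f_{\lfloor ut\rfloor}/f_{\lfloor t\rfloor}$ has a finite limit $g(u)$ as $t\to\infty$, and that $\xi(u)$ has the law of $g(u)\xi(1)$. The function $g$ is continuous, with $g(1)=1$ and $g(0+)=0$. Thus $f$ is regularly varying with an index $\beta>0$. Moreover $\xi(1)$ is non-degenerate, because $\xi$ is not deterministic.

In particular $\liminf_n\bP(|X_n|\ge n^{\beta/2})>0$, so Lemma~\ref{lem:moment} gives $\E[\log M_0]<\infty$. By (ii), $(R_\ga)$ holds for some $\ga\in[0,1)$. Comparing normalizations, $f_n\P(Z>n)$ has a finite positive limit. Hence $\ga=\beta>0$.\qed

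\appendix

\section{The tail of $Z$: proof of Proposition~\ref{prop:tail}}

\subsection{Proof of (i)}

Embrechts and Goldie \cite{EG80} proved that a product of two independent positive variables has a regularly varying tail of index $-\ga$ if one factor has, and the tail of the other is regularly varying with the same index or negligible in comparison. So $F$ is regularly varying with index $-\ga$.

From $F(t/R)\ge F_\infty(t)\P(c_1\le R)$ and its analogue for $F_0$, we get $F_\infty+F_0=O(F)$. Hence each $G\in\{F,F_\infty,F_0\}$ satisfies, for every $\gd>0$,
\begin{equation}\label{unif}
G(yt)=y^{-\ga}G(t)+o(F(t))\qquad\text{uniformly in }y\ge\gd .
\end{equation}
By \eqref{ztail} and Potter's bound, $\sum_y\P(z_{0,y}>t)\sim\kappa F(t)$. It remains to estimate the mean of
\[
\chi_t:=\1{Z>t}-\sum_{y\ne0}\1{z_{0,y}>t}.
\]

\emph{The event $M_0\le\gd t$.} Let $\gep\in(0,1)$ and $\gep_y:=\gep'r^{|y|/2}$, with $\gep'$ chosen so that $\sum_{y\ne0}\gep_y=\gep$. We have $\chi_t=0$ if no $z_{0,y}$ lies in $((1-\gep)t,t]$ and at most one $y$ has $z_{0,y}>\gep_yt$. Therefore
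\[
|\chi_t|\le\sum_y\1{(1-\gep)t<z_{0,y}\le t}+\sum_{y\ne y'}\1{z_{0,y}>\gep_yt,\ z_{0,y'}>\gep_{y'}t}.
\]
When $M_0\le\gd t$, the inequality $z_{0,y'}>\gep_{y'}t$ implies $M_{y'}>\gep'r^{-|y'|/2}/\gd$ by \eqref{zprop}. This last event is independent of $z_{0,y}$. Using \eqref{ztail} and Potter's bound again,
\[
\limsup_{t\to\infty}\frac{\E[|\chi_t|\1{M_0\le\gd t}]}{F(t)}\le\kappa\big((1-\gep)^{-\ga}-1\big)+C_\gep\sum_{k\ge1}\P\big(M_0>\gep'r^{-k/2}/\gd\big).
\]
As $\gep$ is arbitrary, the left side tends to $0$ as $\gd\to0$.

\smallskip
\emph{The event $c_0>\gd t$.} By \eqref{unif}, uniformly over variables $\xi\ge0$ independent of $c_0$,
\begin{equation}\label{breiman}
\P(c_0\xi>t,\ c_0>\gd t)=F_\infty(t)\,\E[(\xi\wedge\gd^{-1})^\ga]+o(F(t)).
\end{equation}
On this event and for large $t$ we have $c_0V_t\le Z\le c_0V+1$, where $V_t:=\sum_kr^kc_k^{-1}\1{c_k\ge1/(\gd t)}$ increases to $V$. The same bounds hold term by term for the $z_{0,k}$ with $k\ge1$, while $z_{0,-k}\le1$. We apply \eqref{breiman} to $Z$ and to each $z_{0,k}$. The sum over $k$ is dominated, by \eqref{ztail} and Potter's bound. We obtain $\E[\chi_t\1{c_0>\gd t}]=\Delta_\infty^\gd F_\infty(t)+o(F(t))$, where
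\[
\Delta_\infty^\gd:=\E[(V\wedge\gd^{-1})^\ga]-\sum_{k\ge1}\E\big[((r^k/c_k)\wedge\gd^{-1})^\ga\big].
\]
If $\E[c_0^{-\ga}]<\infty$, then $\E[V^\ga]<\infty$ and $\Delta_\infty^\gd\to\Delta_\infty$ as $\gd\to0$. Otherwise, \eqref{breiman} with $\xi=1/c_1$ and $\gd$ small shows that $F_\infty=o(F)$, so this term is negligible.

The event $1/c_0>\gd t$ is treated in the same way, with $W$ in place of $V$. Altogether,
\[
\P(Z>t)=\kappa F(t)+\Delta_\infty F_\infty(t)+\Delta_0F_0(t)+o(F(t)).
\]
By \eqref{ztail}, $F(t)=O(\P(Z>t))$. This gives the stated equivalence, and then $(R_\ga)$ follows from \eqref{unif}.\qed

\subsection{Proof of (ii)}

Let $U(t):=\E[(Z\wedge t)^2]$ and $U_*(t):=\E[((c_0/c_1)\wedge t)^2]$. By \eqref{ztail}, $U_*\le CU$. A union bound and Minkowski's inequality give, for some $b>0$,
\[
\P(Z>t)\le2\sum_{k\ge1}F(br^{-k/2}t),\qquad\sqrt{U(t)}\le2\sum_{k\ge1}r^k\sqrt{U_*(r^{-k}t)}.
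\]
If $U_*$ is slowly varying, the first inequality, \eqref{sv} and Potter's bound give $t^2\P(Z>t)=o(U_*(t))$. So $(R_2)$ holds.

Conversely, let $U$ be slowly varying. By Potter's bound, for $k_0$ and $t$ large, the terms $k>k_0$ contribute at most $\frac12\sqrt{U(t)}$ to the second inequality. Each other term is at most $2\sqrt{U_*(t)}$. Thus $U\le CU_*$, and $t^2F(t)=o(U_*(t))$ by \eqref{ztail}. We conclude with \eqref{sv}.\qed

\section{Two examples: proof of Proposition~\ref{prop:ex}}

We use the cancellation of log-periodic oscillations in products, as in Jacobsen, Mikosch, Rosi\'nski and Samorodnitsky \cite{JMRS09}. Let $\gd\in(0,1)$, and let $\mathbf p=(\mathsf p_0,\mathsf p_1,\mathsf p_2)$ be a probability vector. With probability $(1-\gd)\mathsf p_j$, let $c_0=\e^{2\pi j/3}$. With probability $\gd$, draw $c_0$ from the law on $[1,\infty)$ with tail $t^{-\ga}(1+\frac\ga4\sin\log t)$, which is a decreasing function. Neither $F_\infty$ nor $F_0$ is regularly varying.

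Since $c_0\ge1$, we have $Z=c_0V$ with $V$ bounded. For a bounded $\xi>0$ independent of $c_0$ and for large $t$,
\begin{equation}\label{osc}
\P(c_0\xi>t)=\gd t^{-\ga}\Big(\E[\xi^\ga]+\frac\ga4\,\mathrm{Im}\big(t^{\ii}\,\E[\xi^{\ga-\ii}]\big)\Big).
\end{equation}
This is of order $t^{-\ga}$, and it is regularly varying if and only if $\E[\xi^{\ga+\ii}]=0$.

As $\gl\to0$, the variable $(1-r)V/r\in(0,1]$ converges in $L^2$ to $\E[1/c_0]>0$. So $\E[V^{\ga+\ii}]\ne0$ for small $\gl$. For each of the above laws, all the conditions $(R_\beta)$ therefore fail when $\gl$ is small.

It remains to choose $\gd$ and $\mathbf p$. The affine map $\Psi(\mathbf p):=\sum_j\mathsf p_j\e^{-2\pi j(\ga+\ii)/3}$ is a bijection from the simplex onto a triangle in $\mathbb C$. The vertices have arguments $0$, $-2\pi/3$ and $-4\pi/3$, so the triangle contains a disc $\{|z|\le\gep\}$.

Let $\xi:=1/c_1$ for (a) and $\xi:=V/r$ for (b), and put $\Phi(\mathbf p):=\E[\xi^{\ga+\ii}]$. This function is continuous. Take $\gd$ small and, for (b), fix a large $\gl$. Since $0\le V/r-1/c_1\le r/(1-r)$, we then have $|\Phi-\Psi|\le\gep$ on the simplex. So $z\mapsto z-\Phi(\Psi^{-1}(z))$ maps the triangle into itself. By Brouwer's theorem it has a fixed point, that is, $\Phi(\mathbf p)=0$ for some $\mathbf p$. For this $\mathbf p$, \eqref{osc} gives an exact power tail for $c_0/c_1$ in case (a), and for $Z$ in case (b).\qed

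\end{document}
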